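\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{Integral structures in degenerate principal series representations of ${\rm GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{satz}{Theorem}[section]
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\ind}{Ind}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}
\maketitle

\begin{abstract}
Let $n\ge3$, let $\rho$ be an infinite dimensional constituent of a smooth representation of $\GL_n(\Qp)$ induced from a character of the parabolic subgroup of type $(n-1,1)$, and let $W$ be any irreducible algebraic representation. We determine when $\rho\otimes W$ has an invariant norm: this happens only if it, or its contragredient, comes from the continuous induction of a unitary character. In particular we classify the non generic integral irreducible locally algebraic representations of $\GL_3(\Qp)$, and we find that for this group, in regular weight, integrality implies genericity. For any $p$-adic field $K$ and $m>k$ we show that a locally analytic representation of $\GL_{m+k}(K)$ induced from a non unitary character of $\GL_m(K)$ and a representation of $\GL_k(K)$ has no non zero unitary completion. The main tool is a theorem which bounds the order of a tempered $p$-adic distribution by the orders of its linear projections.
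\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Let $G=\GL_n(\Qp)$ and let $V=\rho\otimes W$ be the tensor product of an irreducible smooth and an irreducible algebraic representation of $G$, with $p$-adic coefficients. One calls $V$ {\it integral} if it carries a $G$-invariant norm. For $n=2$ and $\rho$ a twist of the Steinberg representation, integral structures were obtained from automorphic line bundles on the $p$-adic upper half plane by Teitelbaum \cite{te} in even weight and by Grosse-Kl\"onne \cite{gk1} in any weight. To decide in general which $V$ are integral is one of the basic problems of the $p$-adic Langlands program. Emerton \cite{em} found necessary inequalities for the exponents of $V$. For generic $\rho$ the conjecture of Breuil and Schneider \cite{bs} predicts that they are sufficient (see \cite{hu}), and cases of it are proven in \cite{bb}, \cite{gk2}, \cite{so}, \cite{six}. That conjecture makes no prediction for a non generic $\rho$, which it replaces by a reducible representation with generic socle. The relation between integrality and genericity is discussed by Nadimpalli and Sheth \cite{ns}, who give an integral Speh representation of an inner form.

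Here we solve the problem, for all $n\ge3$ and in {\it all} weights, for the constituents $\rho$ of the degenerate principal series on projective space. For $n=3$ these are all the non generic representations. Let $I(\chi)$ be the unnormalized smooth induction of the character $(\chi_1\circ\det)\otimes\chi_2$ of $\GL_{n-1}\times\GL_1$, and let $W_{\lambda}$ have highest weight $\lambda_1\ge\ldots\ge\lambda_n$. If
$$\lambda_1=\ldots=\lambda_{n-1}=-\omega(\chi_1(p)),\quad\quad\lambda_n=-\omega(\chi_2(p))\quad\quad\quad(*)$$
where $\omega$ is the valuation, then $I(\chi)\otimes W_{\lambda}$ lies in the continuous induction of a unitary character and inherits the supremum norm. Our main result, Theorem \ref{main}, says that there are no other examples: for $\rho$ infinite dimensional, $V$ is integral if and only if $V$ or its contragredient is a quotient of an $I(\chi)\otimes W_{\lambda}$ satisfying $(*)$. Thus an absolutely irreducible locally algebraic representation of regular weight which occurs in a unitary Banach representation of $\GL_3(\Qp)$ is generic. Emerton's inequalities, by contrast, allow an interval of slopes whose length grows with the weight. Over any $p$-adic field $K$ we prove a similar rigidity for locally analytic representations of $\GL_{m+k}(K)$ induced from a character of $\GL_m(K)$ and an arbitrary representation of $\GL_k(K)$, provided $m>k$ (Theorem \ref{an}).

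The obstruction comes from analysis on the open cell. An invariant norm gives distributions on $\Zp^2$ of order $2r$ all of whose projections to a line have order $r$. We show that a tempered distribution whose projections have order $r$, uniformly, has order $r+\varepsilon$ for every $\varepsilon>0$. This forces $r=0$. The statement is a $p$-adic relative of Boman's theorem \cite{bo} on testing differentiability along curves. We first prove an estimate in characteristic $p$, by the method of multiplicities \cite{dkss}. We then apply it to each Witt component of the Amice transform. This second step allows $r$ to be arbitrarily large, as is needed for arbitrary weights. Related estimates for polynomials at powers of a root of unity were used by Ophir and de Shalit \cite{ods} for the $p$-adic Fourier transform, and by Arsovski \cite{ar} for the $p$-adic Kakeya conjecture.

We prove nothing about generic $\rho$, and for $K\ne\Qp$ we do not obtain a complete classification.

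{\it Notations:} $E$ and $K$ are finite extensions of $\Qp$, and $\pi$ is a prime element of $\cO_E$. Representations are on $E$-vector spaces and characters are continuous. We normalize $\omega(p)=1$ and $|x|=p^{-\omega(x)}$. Seminorms are ultrametric. A {\it unitary Banach representation} is a Banach space $\Pi$ with an isometric action. Passing to an equivalent norm we may assume $\|\Pi\|\subset|E|$. For a power series $F$ we let $F_I$ be its coefficient at the multi-index $I$, we let $|I|$ be the sum of the entries of $I$, and $\ord(F)=\min\{|I|;\,F_I\ne0\}$.

\section{A multiplicity estimate}
\label{multsec}

Let $L'=\Zp^u$ and $L''=\Zp^v$ with $u,v\ge1$. We say that a $\Zp$-submodule $\cS\subset\Hom(L'',L')$ is {\it ample} if there is a linear form $\xi:L'\to\Fp$ with
$$\{\xi\circ S;\,S\in\cS\}=\Hom(L'',\Fp).$$
We fix an ample $\cS$. Let $X=(X_1,\ldots,X_u)$ and $Y=(Y_1,\ldots,Y_v)$ be variables. For $S=(s_{ij})\in\cS$ and a power series $F$ in $X,Y$ over a $\Zp$-algebra, let $F_S$ be the power series in $X$ obtained by substituting
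\begin{gather}Y_j=\prod_i(1+X_i)^{s_{ij}}-1.\label{subst}\end{gather}

We will use the Schwartz--Zippel lemma with multiplicities from \cite{dkss}: for a finite subset $\Sigma$ of a field and a non zero polynomial of degree $e$ in $v$ variables over that field, the multiplicities at the points of $\Sigma^v$ have sum at most $e|\Sigma|^{v-1}$. In particular one of them is at most $e/|\Sigma|$.

\begin{pro}\label{charp} Let $g\in\Fp[[X,Y]]$ and let $D\ge1$ be a real number with $\ord(g)\le D$. Then there is an $S\in\cS$ with
$$\ord(g_S)\le D(2+\log_pD).$$
\end{pro}

{\sc Proof:} Let $\kappa=\Fp(x_1,\ldots,x_u)$ and embed $\Fp[[X]]$ into $\kappa[[t]]$ by $X=tx$. Then $\ord$ becomes the $t$-adic valuation. Let $y(S)\in(t\kappa[[t]])^v$ be the point given by (\ref{subst}), so that $g_S=g(tx,y(S))$. For $k\ge0$ put
$$\ell_k(S)=\Big(\sum_is_{ij}x_i^{p^k}\Big)_{1\le j\le v}\in\kappa^v.$$
For $S,S'\in\cS$ we have
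\begin{gather}y(S+p^kS')\equiv y(S)+t^{p^k}\ell_k(S')\quad\mbox{modulo }t^{p^k+1}.\label{digit}\end{gather}
Choose $v$ elements of $\cS$ whose compositions with $\xi$ are linearly independent. Their images under $\ell_0$ form a basis of $\kappa^v$, because their determinant is a polynomial in $x$ which does not vanish at $\xi$. Raising the determinant to the power $p^k$ gives the same for $\ell_k$. Thus $\ell_k(\cS)$ contains the $\Fp$-span of a basis of $\kappa^v$.

We construct $S_k\in\cS$ and integers $a_k\le(k+1)D$ such that
$$g(tx,y(S_k)+t^{p^k}U)=t^{a_k}\Phi_k(U),\quad\quad\Phi_k\in\kappa[U_1,\ldots,U_v][[t]],$$
where the reduction $\overline{\Phi}_k$ of $\Phi_k$ modulo $t$ is non zero and of degree at most $D/p^k$. For $k=0$ take $S_0=0$ and $a_0=\ord(g)$.

Suppose $S_k$ is given. By the Schwartz--Zippel lemma, applied after a linear change of variables, there is an $S'\in\cS$ such that $\overline{\Phi}_k$ has multiplicity $m\le D/p^{k+1}$ at $\ell_k(S')$. Put $S_{k+1}=S_k+p^kS'$. By (\ref{digit}) we have $y(S_{k+1})=y(S_k)+t^{p^k}U_0$ with $U_0\equiv\ell_k(S')$ modulo $t$. Expand $\Phi_k(U_0+U)=\sum_Jc_JU^J$ with $c_J\in\kappa[[t]]$. Some $c_J$ with $|J|=m$ is a unit. With $\Delta=p^{k+1}-p^k$ we get
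$$g(tx,y(S_{k+1})+t^{p^{k+1}}U)=t^{a_k}\sum_Jc_Jt^{\Delta|J|}U^J.$$
The smallest valuation of a coefficient $c_Jt^{\Delta|J|}$ is at most $\Delta m\le D$, and it can be attained only if $|J|\le m$. This completes the induction step.

For $k=\lfloor\log_pD\rfloor+1$ the polynomial $\overline{\Phi}_k$ is a non zero constant. Setting $U=0$ we find $\ord(g_{S_k})=a_k\le(k+1)D$.\hfill$\Box$

\section{Witt components}
\label{wittsec}

Let $T=(T_1,\ldots,T_d)$ be variables. The ring $\Zp[[T]]$ has the Frobenius lift $1+T_j\mapsto(1+T_j)^p$. By Dwork's lemma there is a ring homomorphism to the Witt ring $\mathbb{W}(\Zp[[T]])$ whose ghost components are the iterates of this lift. Reducing the Witt components modulo $p$ we get
$$\delta:\Zp[[T]]\longrightarrow\mathbb{W}(\Fp[[T]]),\quad\quad\delta(1+T_j)=[1+T_j].$$
It is functorial for homomorphisms which commute with the Frobenius lifts. The substitution (\ref{subst}) is such a homomorphism. Hence for $F\in\Zp[[X,Y]]$,
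\begin{gather}\delta(F)=(g_i)_{i\ge0}\quad\mbox{implies}\quad\delta(F_S)=((g_i)_S)_{i\ge0}.\label{funct}\end{gather}
The following comparison is familiar from the theory of overconvergent $(\varphi,\Gamma)$-modules, cf.\ \cite{cc}.

\begin{lem}\label{gauss} Let $0<\theta<1$, let $0\ne F\in\Zp[[T]]$ and $\delta(F)=(g_i)_{i\ge0}$. Then
$$\min_I\,(\omega(F_I)+\theta|I|)=\min_i\,(i+\theta p^{-i}\ord(g_i)).$$
\end{lem}

{\sc Proof:} Extend $\ord$ to the perfection ${\mathcal R}$ of $\Fp[[T]]$. On $\mathbb{W}({\mathcal R})$ define
$$w\Big(\sum_ip^i[f_i]\Big)=\inf_i\,(i+\theta\ord(f_i)).$$
This is a valuation with non negative values (\cite{ke}, section 4), and $w(\delta(F))$ is the right hand side of our formula. Since the polynomials defining Witt addition are homogeneous,
\begin{gather}w([f]+[f']-[f+f'])\ge1+\theta\min(\ord(f),\ord(f')).\label{teich}\end{gather}
From $\delta(T_j)\equiv[T_j]$ modulo $p$ we get $w(\delta(T_j))=\theta$ and
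\begin{gather}w(\delta(T^I)-[T^I])\ge\theta|I|+1-\theta.\label{mono}\end{gather}
On the ideal $(p,T)^k$ both sides of our formula are at least $\theta k$. We may therefore assume that $F$ is a finite sum $\sum_{i,I}p^i[c_{i,I}]T^I$ with $c_{i,I}\in\Fp$. Put $f_i=\sum_Ic_{i,I}T^I$. The left hand side equals $e=w(\sum_ip^i[f_i])$. By (\ref{teich}) and (\ref{mono}) we have $w(\delta(F)-\sum_ip^i[f_i])\ge e+1-\theta>e$. Hence $w(\delta(F))=e$.\hfill$\Box$

\begin{satz}\label{order} Let $R,R'\ge0$ and $\varepsilon>0$. There is a constant $C_1$, depending only on $p,R,R',\varepsilon$, with the following property. If $C>0$ and $F\in\Qp[[X,Y]]$ satisfy
$$|F_I|\le C(1+|I|)^R,\quad\quad|(F_S)_J|\le C(1+|J|)^{R'}$$
for all $I$, $J$ and all $S\in\cS$, then $|F_I|\le C_1C(1+|I|)^{R'+\varepsilon}$ for all $I$.
\end{satz}

{\sc Proof:} Multiplying $F$ by a power of $p$ we may assume $C=1$, at the cost of a factor $p$ in $C_1$. Fix $I$ and put $D=|I|$. We may assume $\omega(F_I)\le0$. By the first hypothesis we may also assume that $D$ is large in terms of $p$ and $R$.

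Let $h=\lceil2R\log_pD\rceil$ and let $\widetilde{F}$ be $p^h$ times the part of $F$ of degree less than $D^2$. Then $\widetilde{F}\in\Zp[X,Y]$, and $e=h+\omega(F_I)$ satisfies $0\le e\le h$. Write $\delta(\widetilde{F})=(g_i)_{i}$. By \ref{gauss} with $\theta=1/D$ there is an $i$ with
$$i+\frac{\ord(g_i)}{p^iD}\le e+1.$$
In particular $i\le e+1\le h+1$ and $\ord(g_i)\le p^iD(h+1)$. By \ref{charp} there is an $S\in\cS$ with
$$p^{-i}\ord((g_i)_S)\le D',\quad\quad D'=D(h+1)\big(h+3+\log_p(D(h+1))\big).$$
Now apply \ref{gauss} to $\widetilde{F}_S$ with $\theta=1/D'$, using (\ref{funct}). We find a $J$ with
$$\omega((\widetilde{F}_S)_J)+\frac{|J|}{D'}\le i+1\le e+2.$$
Hence $|J|\le(h+2)D'=O(D\log^3D)$, which is less than $D^2$ as $D$ is large. The substitution (\ref{subst}) does not lower $\ord$, so $(\widetilde{F}_S)_J=p^h(F_S)_J$. We conclude $\omega((F_S)_J)\le\omega(F_I)+2$, and therefore
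$$|F_I|\le p^2|(F_S)_J|\le p^2(1+(h+2)D')^{R'}.$$
The right hand side is $O(D^{R'+\varepsilon})$.\hfill$\Box$

\section{Seminorms on locally polynomial functions}
\label{normsec}

For a finite dimensional $\Qp$-vector space $N$ let $\cP(N)$ be the space of compactly supported locally polynomial functions $N\to E$. Let $\cP_b(N)$ be the subspace of those which are locally of degree at most $b$. For a lattice $L\subset N$ let $\cP[L]$ be the $\cO_E$-span of the translates of the functions ${\bf 1}_L\cdot z^I$, where $z$ is the system of coordinates given by a basis of $L$. It does not depend on the basis, and it grows when $L$ shrinks. The $\cP[p^lL]$ for $l\ge0$ span $\cP(N)$. Given a translation invariant seminorm on $\cP(N)$ we put
$$c(L)=\sup\{\|\phi\|;\,\phi\in\cP[L]\}\in[0,\infty].$$

We recall Amice's theorem \cite{am}. On $L=\Zp^d$ consider the functions which are analytic on each coset of $p^lL$, with the maximum of the Gauss norms. This Banach space has the orthonormal basis
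\begin{gather}\lfloor I/p^l\rfloor!\binom{z}{I}=\prod_j\lfloor i_j/p^l\rfloor!\binom{z_j}{i_j}.\label{amice}\end{gather}

\begin{satz}\label{boman} Let $L=L'\oplus L''$ and $\cS$ be as in section \ref{multsec}, and let $N=L\otimes\Qp$. Consider a seminorm on $\cP(N)$ which is invariant under translations and under the shears $(x,y)\mapsto(x+Sy,y)$ for $S\in\cS$. Suppose that for some $C>0$ and $R,R'\ge0$ we have
$$c(p^lL)\le Cp^{lR},\quad\quad c(p^lL'\oplus L'')\le Cp^{lR'}\quad\quad(l\ge0).$$
Then $c(p^lL)=O(p^{l(R'+\varepsilon)})$ for every $\varepsilon>0$.
\end{satz}

{\sc Proof:} Let $\mu:\cP(N)\to\Qp$ be $\Qp$-linear with $|\mu(\phi)|\le\|\phi\|$ for all $\phi$. Write $z=(x,y)$ and let $F$ be the Amice transform of $\mu|_L$, that is, $F_I=\mu({\bf 1}_L\binom{z}{I})$. Substituting (\ref{subst}) into $(1+X)^x(1+Y)^y$ gives $(1+X)^{x+Sy}$, hence
$$(F_S)_J=\mu\Big({\bf 1}_L\binom{x+Sy}{J}\Big).$$
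By (\ref{amice}) we have ${\bf 1}_L\binom{z}{I}\in\cP[p^lL]$ if $|I|<p^l$, and ${\bf 1}_L\binom{x}{J}\in\cP[p^lL'\oplus L'']$ if $|J|<p^l$. Taking $l$ minimal and using the invariance under shears we get
$$|F_I|\le p^RC(1+|I|)^R,\quad\quad|(F_S)_J|\le p^{R'}C(1+|J|)^{R'}.$$
By \ref{order} we have $|F_I|\le C_2(1+|I|)^{R'+\varepsilon}$ with $C_2$ independent of $\mu$.

Let $\phi$ be ${\bf 1}_{p^lL}$ times a monomial in $p^{-l}z$. Its expansion in the basis (\ref{amice}) has coefficients in $\Zp$. It converges to $\phi$ for our seminorm, because $c(p^lL)$ is finite. Since $\omega(\lfloor i/p^l\rfloor!)\ge i/p^{l+1}-1$ we obtain
$$|\mu(\phi)|\le p^{u+v}C_2\sup_{D\ge0}\,(1+D)^{R'+\varepsilon}p^{-D/p^{l+1}}\le C_3p^{l(R'+\varepsilon)}$$
with $C_3$ independent of $\mu$, $\phi$ and $l$. By the Hahn--Banach theorem over $\Qp$ we can choose $\mu$ with $\|\phi\|\le p|\mu(\phi)|$. The translates of these $\phi$ span $\cP[p^lL]$, so we are done.\hfill$\Box$\\

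Now let $m>k\ge1$ and let $N$ be the space of $m\times k$ matrices over $K$, viewed as a $\Qp$-vector space. For a character $\eta:K^{\times}\to E^{\times}$ we denote by $\cP(N,\eta)$ the space $\cP(N)$ with the following action of $H=N\rtimes\GL_m(K)$: the group $N$ acts by translations, and
$$(\gamma\phi)(z)=\eta(\det\gamma)\phi(\gamma^{-1}z)\quad\mbox{for}\quad\gamma\in\GL_m(K).$$
Similarly we have $\cP_b(N,\eta)$. We put $r=\omega(\eta(p))$ and let $L$ be the lattice of matrices over $\cO_K$.

\begin{kor}\label{rigid} If $r\ne0$, every $H$-invariant seminorm on $\cP(N,\eta)$ with $c(L)<\infty$ is zero.
\end{kor}

{\sc Proof:} Write $L=L'\oplus L''$ according to the first $k$ and the last $m-k$ rows. Let $\cS$ be the module of $k\times(m-k)$ matrices over $\cO_K$, acting by left multiplication. The shears are given by unipotent elements of $\GL_m(K)$. If $\mathfrak{d}$ generates the different of $K$, the pairing $(S,y)\mapsto{\rm Tr}_{K/\Qp}(\mathfrak{d}^{-1}{\rm tr}(Sy))$ between $\cS$ and $L''$ is perfect over $\Zp$. Thus $\cS$ is ample.

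The invariance gives $c(\gamma L)=|\eta(\det\gamma)|^{-1}c(L)$, and in particular
$$c(p^lL)=p^{lmr}c(L),\quad\quad c(p^lL'\oplus L'')=p^{lkr}c(L).$$
If $r<0$ then $c(L)\le c(pL)$ forces $c(L)=0$. If $r>0$ then $kr<mr$, and \ref{boman} forces $c(L)=0$. In both cases all $c(p^lL)$ vanish.\hfill$\Box$

\begin{kor}\label{noncrit} Let $b\ge0$ and suppose $r\ne0$ and $mr<b+1$. Then every $H$-equivariant map $\iota$ from $\cP_b(N,\eta)$ to a unitary Banach representation $\Pi$ is zero.
\end{kor}

{\sc Proof:} We extend $\iota$ by the method of Amice--V\'elu \cite{av} and Vishik. Put $L_l=p^lL$. The module $\cP_b(N)\cap\cP[L]$ is spanned by the translates of finitely many functions, so $\iota$ is bounded on it. By equivariance, for each fixed $l_0$,
\begin{gather}\|\iota(\phi)\|=O(p^{lR})\quad\mbox{uniformly for }\phi\in\cP_b(N)\cap\cP[p^{l_0}L_l],\label{growth}\end{gather}
where $R=mr$. Call a sequence $(\phi_l)_{l\ge0}$ in $\cP_b(N)$ an {\it approximation} of $\phi\in\cP(N)$ if for some $l_0$ we have
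\begin{gather}\phi-\phi_l\in p^{(b+1)l-l_0}\cP[p^{l_0}L_l]\quad\mbox{for all }l.\label{approx}\end{gather}
Since $R<b+1$, it follows from (\ref{growth}) that $\iota(\phi_l)$ converges, and that the limit depends only on $\phi$.

Every $\phi$ lies in $p^{-l_0}\cP[p^{l_0}L]$ for some $l_0$. Its Taylor polynomials of degree $b$ on the cosets of $p^{l_0}L_l$ then form an approximation. Linear combinations and the action of $H$ preserve approximations. Hence $\phi\mapsto\lim\iota(\phi_l)$ is an $H$-equivariant extension of $\iota$ to $\cP(N,\eta)$. It is bounded on $\cP[L]$, because there we can take $l_0=0$. By \ref{rigid} it is zero.\hfill$\Box$

\section{Induced representations}
\label{indsec}

Let $n=m+k$ with $m>k\ge1$. Let $P=MN$ be the upper triangular parabolic subgroup of $\GL_n(K)$ with $M=\GL_m(K)\times\GL_k(K)$, and let $\overline{P}$ be its opposite. The group $H$ of section \ref{normsec} is a subgroup of $P$. For a representation $\sigma$ of $M$ we consider the functions $f:\GL_n(K)\to\sigma$ with $f(\gamma\overline{q})=\overline{q}^{-1}f(\gamma)$ for $\overline{q}\in\overline{P}$, with the action by left translation. We write $\ind(\sigma)^{an}$, resp.\ $\ind(\sigma)^{\infty}$, for the locally $\Qp$-analytic, resp.\ locally constant ones.

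Those supported in $N\overline{P}$ are identified with compactly supported functions on $N$. On these $N$ acts by translations, and $\gamma\in M$ acts by $(\gamma f)(z)=\sigma(\gamma)f(\gamma^{-1}z\gamma)$. They generate the induced representation, because the flag variety is a finite disjoint union of compact open sets each of which lies in a translate of the open cell.

\begin{satz}\label{an} Let $\eta$ be a non unitary character of $K^{\times}$, let $\tau$ be a representation of $\GL_k(K)$, and put $\sigma=(\eta\circ\det)\otimes\tau$.\\
(a) If $\tau$ is locally $\Qp$-analytic, then every continuous invariant seminorm on $\ind(\sigma)^{an}$ is zero.\\
(b) If $\eta$ and $\tau$ are smooth and $\omega(\eta(p))<\frac{1}{k+1}$, then every invariant seminorm on $\ind(\sigma)^{\infty}$ is zero.
\end{satz}

{\sc Proof:} (a) For $w\in\tau$ the map $\phi\mapsto\phi\otimes w$ from $\cP(N,\eta)$ to $\ind(\sigma)^{an}$ is $H$-equivariant. It sends the functions ${\bf 1}_L\cdot z^I$ to a bounded set. So the pull back of a continuous invariant seminorm has $c(L)<\infty$, and it vanishes by \ref{rigid}. The $\phi\otimes w$ span a dense subspace of the locally analytic functions with compact support in $N$.

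(b) Write $N=N_1\oplus N_2$ where $N_1$ is given by the first $k+1$ rows. For $\phi_2\in\cP_0(N_2)$ and $w\in\tau$, the map $\phi\mapsto\phi\otimes\phi_2\otimes w$ on $\cP_0(N_1,\eta)$ is equivariant for $N_1\rtimes\GL_{k+1}(K)$. By \ref{noncrit} with $b=0$, applied to the separated completion, an invariant seminorm vanishes on its image. These images span $\cP_0(N)\otimes\tau$.\hfill$\Box$

\section{The critical slope}
\label{critsec}

From now on $K=\Qp$. In this section $N=\Qp^2$, with basis $e_1,e_2$ and coordinates $x,y$. We put $L=\Zp^2$ and $H=N\rtimes\GL_2(\Qp)$. We have to extend \ref{noncrit} to the case of equality and to vector valued functions.

\begin{pro}\label{crit} Suppose $0<2r\le b+1$. Then every $H$-equivariant map $\iota$ from $\cP_b(N,\eta)$ to a unitary Banach representation $\Pi$ is zero.
\end{pro}

{\sc Proof:} By \ref{noncrit} we may assume $2r=b+1$. We abbreviate $\cP_j=\cP_j(N,\eta)$ and put $\cP_{-1}=0$. Let $Z=\Qp^{\times}$ be the center of $\GL_2(\Qp)$. For $j\ge0$ put $\psi_j(s)=\eta(s)^2s^{-j}$. Let $\cC_j$ be the space $\cP_0(N)$ with $N$ acting by translations and $s\in Z$ acting by $(s\phi)(z)=\psi_j(s)\phi(s^{-1}z)$. As a representation of $NZ$, the quotient $\cP_j/\cP_{j-1}$ is a sum of $j+1$ copies of $\cC_j$. The character $\psi_{b+1}$ is unitary.

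(i) Let $B=\Hom_{NZ}(\cC_{b+1},\Pi)$. For $\beta\in B$ the number $\|\beta({\bf 1}_{z+p^lL})\|$ is independent of $z\in N$ and $l\in\mathbb{Z}$. We take it as the norm of $\beta$, and so $B$ becomes a Banach space. Let $\Pi_1\subset\Pi$ be the closure of the image of
\begin{gather}\cC_{b+1}\otimes_EB\longrightarrow\Pi.\label{eval}\end{gather}
It is stable under $H$, since conjugation by $\GL_2(\Qp)$ preserves $NZ$ and the isomorphism class of $\cC_{b+1}$.

We claim that (\ref{eval}) is isometric for the supremum norm. It does not increase norms, so it suffices to see that the induced map of unit balls is injective modulo $\pi$. Suppose that $f\ne0$ lies in the kernel modulo $\pi$, and choose $l\in\mathbb{Z}$ such that $f$ is supported in $p^lL$. The translates of $f$ under $p^lL$ span a finite $\Fp$-vector space on which $p^lL$ acts through a finite $p$-group. This space contains a non zero invariant vector. Such a vector is the class of ${\bf 1}_{p^lL}\otimes\beta$ for some $\beta$ of norm $1$, and therefore is not in the kernel. This contradiction proves the claim.

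Thus $\Pi_1$ is the space of continuous functions $f:N\to B$ which vanish at infinity. Here $N$ acts by translations, and $(sf)(z)=\psi_{b+1}(s)f(s^{-1}z)$ for $s\in Z$.

(ii) We show that $\iota$ has an $NZ$-equivariant extension $\widetilde{\iota}$ to $\cP_{b+1}$. We repeat the construction in the proof of \ref{noncrit}, now with the lattices $L_l=p^l\Zp\times\Zp$. By equivariance under ${\rm diag}(p,1)$, the estimate (\ref{growth}) holds with $R=r<b+1$.

Let $\phi={\bf 1}_U\cdot x^{b+1}$, where $U$ is a finite union of cosets of $p^{l_0}L$ and $l_0\ge0$. On each coset $(x_0,y_0)+p^{l_0}L_l$ contained in $U$ put $\phi_l=x^{b+1}-(x-x_0)^{b+1}$, and put $\phi_l=0$ outside $U$. Then (\ref{approx}) holds. The action of $NZ$ preserves (\ref{approx}), so we obtain an $NZ$-equivariant extension of $\iota$ to $\cP_b+\cP_0\cdot x^{b+1}$.

Conjugating by $\GL_2(\Qp)$ we obtain such an extension to $\cP_b+\cP_0\cdot(x+iy)^{b+1}$ for each $i=0,\ldots,b+1$. The $(x+iy)^{b+1}$ form a basis of the homogeneous polynomials of degree $b+1$. Hence $\cP_{b+1}/\cP_b$ is the direct sum of the images of these spaces, and the extensions together define $\widetilde{\iota}$.

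(iii) For $\gamma\in\GL_2(\Qp)$ the map $\gamma\widetilde{\iota}\gamma^{-1}-\widetilde{\iota}$ is $NZ$-equivariant and vanishes on $\cP_b$. Its image therefore lies in $\Pi_1$. So $\widetilde{\iota}$ induces an $H$-equivariant map $\cP_{b+1}\to\Pi/\Pi_1$. Since $2r<b+2$ this map is zero by \ref{noncrit}. We conclude $\iota(\cP_b)\subset\Pi_1$.

(iv) Suppose $\iota\ne0$ and let $j\le b$ be minimal with $\iota(\cP_j)\ne0$. We get a non zero $NZ$-equivariant map $\alpha:\cC_j\to\Pi_1$. Given $\phi\in\cC_j$, choose $s\in\Zp^{\times}$ of infinite order and so close to $1$ that $\phi(s^{-1}z)=\phi(z)$ for all $z$. Evaluating $\alpha(s\phi)=s\alpha(\phi)$ at $0\in N$ gives
$$\psi_j(s)\,\alpha(\phi)(0)=\psi_{b+1}(s)\,\alpha(\phi)(0).$$
As $s^{b+1-j}\ne1$ we have $\alpha(\phi)(0)=0$. This holds for all $\phi$, so $\alpha=0$ by translation, a contradiction.\hfill$\Box$

\begin{kor}\label{vector} Let $a,b\ge0$ and let ${\rm St}$ be the standard representation of $\GL_2(\Qp)$, with trivial action of $N$. Suppose that $\cP_b(N,\eta)\otimes\sym^a({\rm St})$ has an $H$-invariant norm. Then $r\ge0$. If moreover $a+2r\le b+1$, then $a=r=0$.
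\end{kor}

{\sc Proof:} Let $\phi={\bf 1}_L\otimes e_2^a$. Then $\eta(p)\phi$ is a sum of $p$ translates of ${\rm diag}(p,1)\phi$, hence $r\ge0$.

Put $\eta'(s)=\eta(s)s^a$. The dual of ${\rm St}$ is ${\rm St}\otimes\det^{-1}$. Therefore taking all partial derivatives of order $a$ defines a non zero $H$-equivariant map
$$\cP_{a+b}(N,\eta')\longrightarrow\cP_b(N,\eta)\otimes\sym^a({\rm St}).$$
We compose it with the embedding into the completion. If $a+2r\le b+1$ then $2\omega(\eta'(p))=2(a+r)\le a+b+1$. Now \ref{crit} shows $a+r\le0$, so $a=r=0$.\hfill$\Box$

\section{Integral structures}
\label{mainsec}

Let $n\ge3$ and $G=\GL_n(\Qp)$. We use the notations of section \ref{indsec} with $(m,k)=(n-1,1)$, so that $N=\Qp^{n-1}$. For a pair $\chi=(\chi_1,\chi_2)$ of smooth characters of $\Qp^{\times}$ let
$$I(\chi)=\ind((\chi_1\circ\det)\otimes\chi_2)^{\infty}.$$
Its contragredient is $I(\chi^{\vee})$ with $\chi^{\vee}=(\chi_1^{-1}|.|^{-1},\chi_2^{-1}|.|^{n-1})$. We recall from \cite{ze} that $I(\chi)$ is absolutely irreducible unless $\chi_1=\chi_2$ or $\chi_1^{\vee}=\chi_2^{\vee}$. If $\chi_1=\chi_2$ it contains the character $\chi_1\circ\det$, and the quotient is absolutely irreducible.

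By \cite{geka}, the automorphism $\gamma\mapsto{}^t\gamma^{-1}$ carries an absolutely irreducible smooth representation $\rho$ to its contragredient. The same is true for the algebraic representations $W_{\lambda}$. Hence $V=\rho\otimes W_{\lambda}$ is integral if and only if $V^{\vee}=\rho^{\vee}\otimes W_{\lambda}^{\vee}$ is.

\begin{lem}\label{poly} Let $W=W_{\lambda}$ and $b=\lambda_{n-1}-\lambda_n$. There is a $P$-equivariant embedding
$$\cP_b(N)\otimes W^N\longrightarrow\cP_0(N)\otimes W.$$
\end{lem}

{\sc Proof:} Let ${\rm pr}:W\to W^N$ be the $M$-equivariant projection. Send $w\in W$ to the polynomial function $z\mapsto{\rm pr}(z^{-1}w)$ on $N$. This map is $P$-equivariant. It is injective, since its kernel is $N$-stable and meets $W^N$ trivially. It respects the gradings defined by the center of $M$.

Let $\overline{\mathfrak n}$ be the Lie algebra of the unipotent radical of $\overline{P}$. Then $W$ is the quotient of the generalized Verma module $\sym(\overline{\mathfrak n})\otimes W^N$ by the submodule generated by a highest weight vector of degree $b+1$. Comparing dimensions, we see that the image of $W$ contains all $W^N$-valued polynomials of degree at most $b$. Multiplication of functions therefore embeds $\cP_0(N)\otimes W$ into $\cP(N)\otimes W^N$, with an image containing $\cP_b(N)\otimes W^N$.\hfill$\Box$

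\begin{satz}\label{main} Let $\rho$ be an infinite dimensional irreducible subquotient of one of the representations $I(\chi)$, and let $W$ be an irreducible algebraic representation of $G$. Then $V=\rho\otimes W$ is integral if and only if $V$ or $V^{\vee}$ is a quotient of $I(\chi)\otimes W_{\lambda}$ for some pair $(\chi,\lambda)$ with
\begin{gather}\lambda_1=\ldots=\lambda_{n-1}=-\omega(\chi_1(p)),\quad\quad\lambda_n=-\omega(\chi_2(p)).\label{ordinary}\end{gather}
\end{satz}

{\sc Proof:} (i) Assume (\ref{ordinary}). Then $((\chi_1\circ\det)\otimes\chi_2)\otimes W_{\lambda}^N$ is a unitary character of $M$. The representation $I(\chi)\otimes W_{\lambda}$ embeds into its continuous induction, on which the supremum norm is invariant. This settles the case where $I(\chi)$ is irreducible. If $\chi_1=\chi_2$ then $W_{\lambda}$ is a character, and the quotient by the one dimensional subrepresentation carries the quotient norm. The case $\chi_1^{\vee}=\chi_2^{\vee}$ does not occur, as it would give $\lambda_n-\lambda_1=n$.

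(ii) Conversely let $V$ be integral. Replacing $V$ by $V^{\vee}$ if necessary, we may assume that either $\rho=I(\chi)$, or that $\chi_1=\chi_2$ and $\rho=I(\chi)/(\chi_1\circ\det)$. In both cases the functions with compact support in $N$ inject into $\rho$. Write $W=W_{\lambda}$ and put
$$\nu=\omega(\chi_1(p)),\quad\quad b=\lambda_{n-1}-\lambda_n.$$
Let $\GL_2\subset\GL_{n-1}$ be the upper left block. Suppose that the representation of $\GL_2$ of highest weight $(m_1,m_2)$ occurs in $W^N$. We multiply functions on $\Qp^2$ by the characteristic function of $\Zp^{n-3}$ and apply \ref{poly}. This gives an embedding
$$\cP_b(\Qp^2,\eta)\otimes\sym^{m_1-m_2}({\rm St})\longrightarrow V,\quad\quad\eta(s)=\chi_1(s)s^{m_2},$$
which is equivariant for $\Qp^2\rtimes\GL_2(\Qp)$. By \ref{vector} we have $\nu+m_2\ge0$, and
\begin{gather}2\nu+m_1+m_2\le b+1\quad\mbox{implies}\quad m_1=m_2=-\nu.\label{key}\end{gather}
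As a representation of $\GL_{n-1}$, the space $W^N$ has highest weight $(\lambda_1,\ldots,\lambda_{n-1})$. By the branching rule, $(m_1,m_2)$ with $m_1\ge m_2$ occurs in it if and only if
\begin{gather}\lambda_1\ge m_1\ge\lambda_{n-2},\quad\quad\lambda_2\ge m_2\ge\lambda_{n-1}.\label{branch}\end{gather}
In particular $(\lambda_{n-2},\lambda_{n-1})$ occurs, so $\nu+\lambda_i\ge0$ for all $i<n$.

(iii) We claim that we may assume
\begin{gather}R=2\nu+\lambda_{n-2}+\lambda_{n-1}\le b+1.\label{small}\end{gather}
First let $\rho=I(\chi)$. The numbers which correspond to $R$ and $b$ for $V^{\vee}=I(\chi^{\vee})\otimes W^{\vee}$ are
$$R^{\vee}=2(1-\nu)-\lambda_3-\lambda_2,\quad\quad b^{\vee}=\lambda_1-\lambda_2.$$
If $n=3$ then $R+R^{\vee}=(b+1)+(b^{\vee}+1)$. If $n\ge4$ then $R+R^{\vee}\le2$. So (\ref{small}) holds for at least one of $V$ and $V^{\vee}$, and we continue with that one.

Next let $\chi_1=\chi_2$. The central character of $V$ is unitary, that is, $\sum_{i=1}^n(\nu+\lambda_i)=0$. Since $\nu+\lambda_i\ge0$ for $i<n$ we get
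$$R\le\sum_{i<n}(\nu+\lambda_i)=-\nu-\lambda_n\le\lambda_{n-1}-\lambda_n=b.$$

(iv) From (\ref{key}) and (\ref{small}) we obtain $\lambda_{n-2}=\lambda_{n-1}=-\nu$. Suppose $\lambda_1>-\nu$. Then $(m_1,m_2)=(1-\nu,-\nu)$ satisfies (\ref{branch}), and $2\nu+m_1+m_2=1\le b+1$. This contradicts (\ref{key}). Hence $\lambda_1=\ldots=\lambda_{n-1}=-\nu$. The remaining equation in (\ref{ordinary}) holds because the central character is unitary.\hfill$\Box$

\begin{kor}\label{gl3} Let $\rho$ be an absolutely irreducible smooth representation of $\GL_3(\Qp)$ which is not generic. Then $V=\rho\otimes W_{\lambda}$ is integral if and only if it is a unitary character or, after a finite extension of $E$, one of the integral representations in \ref{main}. In particular it is never integral if $\lambda_1>\lambda_2>\lambda_3$.
\end{kor}

{\sc Proof:} Integrality is not affected by a finite extension of $E$. After such an extension $\rho$ is a subquotient of some $I(\chi)$: in the classification of \cite{ze} its multisegment contains a segment of length at least $2$, and for $\GL_3$ this is a segment of characters. If $\rho$ is infinite dimensional we apply \ref{main}. If $\rho$ is a character and $V$ is integral, all eigenvalues of ${\rm diag}(p,1,1)$ on $V$ are units. This forces $\lambda_1=\lambda_3$, so $V$ is a unitary character.\hfill$\Box$\\

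No admissibility or global origin of a completion is assumed in \ref{gl3}. It applies for example to the locally algebraic subrepresentations of completed cohomology, in any degree and without a hypothesis on the residual Hecke eigensystem.

For comparison, let $n=3$ and let $I(\chi)\otimes W_{\lambda}$ have unitary central character. The necessary condition of \cite{em}, Lemma 4.4.2 amounts to $R\ge0$ and $R^{\vee}\ge0$, that is, to
$$-\frac{\lambda_1+\lambda_2}{2}\le\nu\le1-\frac{\lambda_2+\lambda_3}{2}.$$
If $I(\chi)$ is irreducible, \ref{main} excludes the whole interior of this interval. It allows the left end point only for $\lambda_1=\lambda_2$, and the right one only for $\lambda_2=\lambda_3$.

\section{Complements}

(A) Let $\Omega$ be Drinfel'd's symmetric space of dimension $n-1$ over $\Qp$. By \cite{ss}, $H^1_{dR}(\Omega)\otimes E$ is the linear dual of the representation $\rho$ on the locally constant functions on the space of rational hyperplanes, modulo constants. Let $W$ be an irreducible algebraic representation twisted by a smooth character, with unitary central character. Call an element of $H^1_{dR}(\Omega)\otimes W^{\vee}=\Hom_E(\rho\otimes W,E)$ {\it bounded} if it is bounded on each $G$-orbit in $\rho\otimes W$.

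For $n=2$ the integral harmonic cochains of \cite{gk1}, section 4 are bounded classes, and non zero ones exist in every weight. For $n\ge3$ there is a non zero bounded class only if $\dim W=1$. Indeed, such a class $\mu$ defines the non zero invariant seminorm $\sup_{\gamma\in G}|\mu(\gamma\,.)|$. It is a norm because $\rho\otimes W$ is irreducible \cite{pr}. Now (\ref{ordinary}) with $\chi_1=\chi_2$ gives $\lambda_1=\lambda_n$.\\

(B) Theorem \ref{boman} also applies to other groups. Let $m\ge3$ be odd and consider the Siegel parabolic subgroup of the split group ${\rm SO}_{2m}(K)$, with Levi factor $\GL_m(K)$ and radical $N=\bigwedge^2K^m$. Write $\cO_K^m=\Lambda\oplus\cO_Ke$ and put $L'=\bigwedge^2\Lambda$ and $L''=\Lambda\wedge e$. The maps $e\mapsto e+s$ for $s\in\Lambda$ act on $N$ as shears. They form an ample family, because $\Lambda$ has a unimodular alternating form.

The elements ${\rm diag}(p,\ldots,p,p^{-1})$ and ${\rm diag}(p,\ldots,p)$ carry $L$ to $p^2L'\oplus L''$ and to $p^2L$. So for a character $\eta$ with $r=\omega(\eta(p))>0$ the exponents in \ref{boman} are $R'=(m-2)r/2$ and $R=mr/2$. The proofs of \ref{rigid} and \ref{an}(a) now show that the locally analytic representation induced from a non unitary character $\eta\circ\det$ has no non zero continuous invariant seminorm.\\

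(C) For $K\ne\Qp$ step (iii) in the proof of \ref{main} breaks down. The slopes of $\chi_1$ and $\chi_1^{\vee}$ then add up to $[K:\Qp]$ instead of $1$, and it can happen that neither $V$ nor $V^{\vee}$ lies in the range of \ref{noncrit}. We leave the classification in this intermediate range open. We also leave open the non generic representations of $\GL_n(\Qp)$, $n\ge4$, which are not covered by \ref{an} or \ref{main}.

\begin{thebibliography}{99}
\bibitem{am} Y. Amice, Interpolation $p$-adique, Bull. Soc. Math. France 92 (1964).
\bibitem{av} Y. Amice, J. V\'elu, Distributions $p$-adiques associ\'ees aux s\'eries de Hecke, Ast\'erisque 24--25 (1975).
\bibitem{ar} B. Arsovski, The $p$-adic Kakeya conjecture, J. Amer. Math. Soc. 37 (2024).
\bibitem{bb} L. Berger, C. Breuil, Sur quelques repr\'esentations potentiellement cristallines de $\GL_2(\Qp)$, Ast\'erisque 330 (2010).
\bibitem{bo} J. Boman, Differentiability of a function and of its compositions with functions of one variable, Math. Scand. 20 (1967).
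\bibitem{bs} C. Breuil, P. Schneider, First steps towards $p$-adic Langlands functoriality, J. Reine Angew. Math. 610 (2007).
\bibitem{six} A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Pa\v{s}k\={u}nas, S. W. Shin, Patching and the $p$-adic local Langlands correspondence, Camb. J. Math. 4 (2016).
\bibitem{cc} F. Cherbonnier, P. Colmez, Repr\'esentations $p$-adiques surconvergentes, Invent. Math. 133 (1998).
\bibitem{dkss} Z. Dvir, S. Kopparty, S. Saraf, M. Sudan, Extensions to the method of multiplicities, with applications to Kakeya sets and mergers, SIAM J. Comput. 42 (2013).
\bibitem{em} M. Emerton, Jacquet modules of locally analytic representations of $p$-adic reductive groups I, Ann. Sci. \'Ecole Norm. Sup. 39 (2006).
\bibitem{geka} I. M. Gelfand, D. A. Kazhdan, Representations of the group ${\rm GL}(n,K)$ where $K$ is a local field, in: Lie groups and their representations, Halsted, New York (1975).
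\bibitem{gk1} E. Grosse-Kl\"onne, Integral structures in automorphic line bundles on the $p$-adic upper half plane, Math. Ann. 329 (2004).
\bibitem{gk2} E. Grosse-Kl\"onne, On the universal module of $p$-adic spherical Hecke algebras, Amer. J. Math. 136 (2014).
\bibitem{hu} Y. Hu, Normes invariantes et existence de filtrations admissibles, J. Reine Angew. Math. 634 (2009).
\bibitem{ke} K. S. Kedlaya, Nonarchimedean geometry of Witt vectors, Nagoya Math. J. 209 (2013).
\bibitem{ns} S. Nadimpalli, M. Sheth, On the integrality of locally algebraic representations of $\GL_2(D)$, arXiv:2304.08218.
\bibitem{ods} A. Ophir, E. de Shalit, $q$-binomials and non-continuity of the $p$-adic Fourier transform, arXiv:1607.03670.
\bibitem{pr} D. Prasad, Locally algebraic representations of $p$-adic groups, appendix to: P. Schneider, J. Teitelbaum, $U(\mathfrak{g})$-finite locally analytic representations, Represent. Theory 5 (2001).
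\bibitem{ss} P. Schneider, U. Stuhler, The cohomology of $p$-adic symmetric spaces, Invent. Math. 105 (1991).
\bibitem{so} C. Sorensen, A proof of the Breuil--Schneider conjecture in the indecomposable case, Ann. of Math. 177 (2013).
\bibitem{te} J. Teitelbaum, Modular representations of ${\rm PGL}_2$ and automorphic forms for Shimura curves, Invent. Math. 113 (1993).
\end{thebibliography}

\end{document}
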